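# A short proof of the classification of tilting classes over commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrbek and Šťovíček classified the $n$-tilting classes over any commutative ring by sequences of Thomason sets. We deduce their theorem from one elementary comparison lemma, proved by computing the top homology of a complex $P\otimes Q\otimes M$ in two ways.

## 1. The theorem and what is new

Fix a commutative ring $R$ and $n\ge 0$. Let $\mathcal P_n$ be the class of modules with a resolution of length at most $n$ by finitely generated projectives. A subclass is *resolving* if it contains $R$ and is closed under direct summands, extensions and kernels of epimorphisms. For $\mathcal E\subseteq\mathcal P_n$, put
$$\mathcal E^\perp=\{M\mid \operatorname{Ext}^{>0}_R(\mathcal E,M)=0\},\qquad \mathcal E^\intercal=\{M\mid \operatorname{Tor}_{>0}^R(\mathcal E,M)=0\}.$$

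For each finitely generated ideal $I$, fix generators $x_1,\dots,x_r$ and form the Koszul cochain complex
$$K(I)=\bigotimes_j(R\xrightarrow{x_j}R)=(R=K^0\to K^1\to\dots\to K^r).$$
Put $H^j(I;M)=H^j(K(I)\otimes M)$ and $S_{I,k}=\operatorname{coker}(K^{k-1}\to K^k)$. In particular, $S_{I,0}=R$.

A *Thomason set* is a union of sets $V(I)\subseteq\operatorname{Spec}R$ with $I$ finitely generated. Let $X=(X_0\supseteq\dots\supseteq X_{n-1})$ be a sequence of Thomason sets. An *$X$-pair* is a pair $(I,i)$ with $I$ finitely generated, $0\le i<n$ and $V(I)\subseteq X_i$. Lowering $i$ in an $X$-pair gives another $X$-pair. Call $X$ *admissible* if $\operatorname{Ext}^i_R(R/I,R)=0$ for all $X$-pairs, and put
$$\mathcal E_X=\{R\}\cup\{S_{I,i+1}\mid (I,i)\text{ an $X$-pair}\}.$$

**Theorem** ([HS, Theorem 6.2]). *The admissible sequences $X$ are in bijection with each of the following:*

1. *sequences $\mathcal G_0\supseteq\dots\supseteq\mathcal G_{n-1}$ of Gabriel topologies of finite type such that $\operatorname{Ext}^j_R(R/J,R)=0$ for all $J\in\mathcal G_i$ and $j\le i$;*
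2. *$n$-cotilting classes of cofinite type;*
3. *$n$-tilting classes;*
4. *resolving subclasses of $\mathcal P_n$.*

*In (1), the finitely generated members of $\mathcal G_i$ are the ideals $I$ such that $(I,i)$ is an $X$-pair. The other bijections send $X$ to*
$$\begin{aligned}
\mathcal C_X&=\{M\mid \operatorname{Ext}^i_R(R/I,M)=0\text{ for all $X$-pairs }(I,i)\}=\mathcal E_X^\intercal,\\
\mathcal T_X&=\{M\mid \operatorname{Tor}_i^R(R/I,M)=0\text{ for all $X$-pairs }(I,i)\}=\mathcal E_X^\perp,\\
\mathcal S_X&=\{\text{direct summands of finitely $\mathcal E_X$-filtered modules}\}.
\end{aligned}$$

Sections 2–4 prove this. Section 5 derives the other forms of the classification in [HS], namely Theorems 5.3, 6.1 and 7.7.

### Previous results

The noetherian case is due to Angeleri Hügel, Pospíšil, Šťovíček and Trlifaj [APST]. Dao and Takahashi [DT] independently classified the resolving classes in that case by local projective dimensions. Hrbek [H1] treated $n=1$ over any commutative ring.

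The general proof in [HS] first shows that cotilting classes of cofinite type are closed under injective envelopes. It then extracts hereditary torsion pairs, proves that they have finite type, and reconstructs the class by induction along cosyzygies. Hrbek [H2] later extended this method to classify all compactly generated t-structures. These are the two approaches to the general case that I know; I have not been able to search the literature.

### What is new

The contribution is the proof. Lemma 2 shows directly that $\mathcal E^\intercal$ depends only on the local projective dimensions of the members of $\mathcal E$. This replaces the whole chain of arguments just described. Our proof of the Theorem uses no injective envelopes, torsion pairs, definability, derived categories, noetherian reduction or induction on $n$.

Several ideas are borrowed. The modules $S_{I,k}$ come from [HS], and the invariant used in Section 4 is that of [DT]. Examining top homology at an associated prime goes back to Auslander's depth formula [A]; we use Bourbaki's weakly associated primes instead. Lemma 2 is related to the Buchsbaum–Eisenbud–Northcott exactness criterion [N], which we do not use. Lemma 3 and Proposition 4 are known, and our proofs are in the spirit of Foxby and Iyengar [FI].

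### What is quoted

Besides textbook homological algebra, we use only the following background result, which [HS] also quotes. It holds over every associative ring and says nothing about the spectrum.

**Fact** ([AHT], [BS]; see [GT, Theorems 13.49 and 15.18]). *The map $\mathcal S\mapsto\mathcal S^\perp$ is a bijection from the resolving subclasses of $\mathcal P_n$ to the $n$-tilting classes. The map $\mathcal S\mapsto\mathcal S^\intercal$ is a bijection from the same collection to the $n$-cotilting classes of cofinite type.*

## 2. The comparison lemma

Complexes are graded homologically, with $Y^j=Y_{-j}$. Write $\sup Y=\sup\{j\mid H_jY\ne0\}$, which is $-\infty$ if $Y$ is exact. A *perfect complex* is a bounded complex of finitely generated projectives. For such a complex $P$ and a prime $\mathfrak p$ with residue field $\kappa(\mathfrak p)$, put
$$\operatorname{pd}_{\mathfrak p}P=\sup\,(P\otimes\kappa(\mathfrak p)).$$

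Over $R_{\mathfrak p}$, whenever a matrix entry of a differential is a unit, we can split off a contractible summand. Hence $P_{\mathfrak p}$ is homotopy equivalent to a *minimal* complex, meaning a bounded complex of finite free modules with all matrix entries in $\mathfrak pR_{\mathfrak p}$. Its top nonzero term, if there is one, lies in degree $\operatorname{pd}_{\mathfrak p}P$.

**Lemma 1.** *Let $P$ be a perfect complex that vanishes above degree $a$, and let $Y$ be a complex with $\sup Y\le s$. Then $\sup(P\otimes Y)\le a+s$, and*
$$H_{a+s}(P\otimes Y)\cong\ker\,(P_a\otimes H_sY\to P_{a-1}\otimes H_sY).$$

*Proof.* Since $P\otimes-$ preserves quasi-isomorphisms, we may replace $Y$ by its truncation $0\to Y_s/\partial Y_{s+1}\to Y_{s-1}\to\cdots$. Now $P\otimes Y$ vanishes above degree $a+s$. Its homology in that degree is the common kernel of $1\otimes\partial$ and $\partial\otimes1$ on $P_a\otimes Y_s$. Since $P_a$ and $P_{a-1}$ are flat, this is the stated kernel. ∎

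**Lemma 2 (comparison).** *Let $M$ be a module and $Q$ a perfect complex. Suppose that for every prime $\mathfrak p$ with $\operatorname{pd}_{\mathfrak p}Q>0$ there is a perfect complex $P$ with*
$$\operatorname{pd}_{\mathfrak p}P\ge\operatorname{pd}_{\mathfrak p}Q\quad\text{and}\quad\sup(P\otimes M)\le0.$$
*Then $\sup(Q\otimes M)\le0$.*

*Proof.* Suppose that $s=\sup(Q\otimes M)>0$. Choose a nonzero element $z$ of $N=H_s(Q\otimes M)$ and a prime $\mathfrak p$ minimal over $\operatorname{Ann}z$. Then $z$ is nonzero in $N_{\mathfrak p}$, so $\operatorname{pd}_{\mathfrak p}Q\ge s>0$. Take $P$ as in the hypothesis and put $a=\operatorname{pd}_{\mathfrak p}P$.

Localize at $\mathfrak p$ and replace $P$ and $Q$ by minimal complexes. Both now vanish above degree $a$, and $P_a\neq0$. The maximal ideal is $\sqrt{\operatorname{Ann}z}$.

The finitely many entries of $P_a\to P_{a-1}$ generate an ideal $J\subseteq\sqrt{\operatorname{Ann}z}$. So there is a largest $t\ge0$ with $J^tz\ne0$. As $J$ kills $J^tz$, the map $P_a\otimes N\to P_{a-1}\otimes N$ kills the nonzero submodule $P_a\otimes J^tz$. Applying Lemma 1 twice gives
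$$a+s=\sup\big(P\otimes(Q\otimes M)\big)=\sup\big(Q\otimes(P\otimes M)\big)\le a,$$
a contradiction. ∎

## 3. Koszul cohomology and Ext

Let $I$ be finitely generated and $K=K(I)$. Elements of $I$ act null-homotopically on $K$. So $I$ kills $H^*(I;M)$, and $K_{\mathfrak p}$ is contractible for $\mathfrak p\notin V(I)$. For $\mathfrak p\in V(I)$, the complex $K_{\mathfrak p}$ is minimal.

Call a module *$I$-torsion* if each of its elements is killed by a power of $I$. If a complex $Z$ has $I$-torsion homology and $\sup Z<\infty$, then
$$\sup(K\otimes Z)=\sup Z.\tag{1}$$
This follows from Lemma 1: if $s=\sup Z$ is finite, then $H_s(K\otimes Z)\cong\operatorname{Hom}_R(R/I,H_sZ)\ne0$.

**Lemma 3.** *Let $g=\inf\{j\mid H^j(I;M)\neq0\}$. Then $\operatorname{Ext}^j_R(R/J,M)=0$ for all $j<g$ and all ideals $J\supseteq I$. If $g<\infty$, then $\operatorname{Ext}^g_R(R/I,M)\ne0$.*

*Proof.* Let $E$ be an injective resolution of $M$, and let $G=\operatorname{Hom}_R(R/J,-)$. Since $G$ is $R$-linear and $K$ consists of finite free modules, $K\otimes G(E)\cong G(K\otimes E)$. Thus (1) gives
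$$\sup G(E)=\sup G(K\otimes E).$$

The complex $K\otimes E$ consists of injectives, vanishes above degree $0$, and is quasi-isomorphic to $K\otimes M$. If $g=\infty$, it is contractible and we are done. Otherwise its exact initial part splits off, so it is homotopy equivalent to a complex vanishing above degree $-g$. As $G$ is left exact,
$$\sup G(K\otimes E)\le-g,\qquad H_{-g}G(K\otimes E)\cong G(H^g(I;M)).$$
For $J=I$, the last module is $H^g(I;M)\neq0$. ∎

## 4. Proof of the Theorem

For $S\in\mathcal P_n$ with perfect resolution $P$, put
$$\operatorname{pd}_{\mathfrak p}S=\operatorname{pd}_{\mathfrak p}P=\sup\{j\mid\operatorname{Tor}^R_j(S,\kappa(\mathfrak p))\neq0\}.$$
For $\mathcal S\subseteq\mathcal P_n$, define a descending sequence $X(\mathcal S)$ by
$$X_i(\mathcal S)=\{\mathfrak p\mid\operatorname{pd}_{\mathfrak p}S>i\text{ for some }S\in\mathcal S\},\qquad 0\le i<n.$$
Steps 1–3 show that, on resolving classes, $\mathcal S\mapsto X(\mathcal S)$ is a bijection onto the admissible sequences, with inverse $X\mapsto\mathcal S_X$.

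### Step 1. The map is injective

Let $\mathcal S,\mathcal S'$ be resolving with $X(\mathcal S)=X(\mathcal S')$. Let $M\in\mathcal S^\intercal$, and let $Q$ be a perfect resolution of a member of $\mathcal S'$.

If $b=\operatorname{pd}_{\mathfrak p}Q>0$, then $\mathfrak p\in X_{b-1}(\mathcal S')=X_{b-1}(\mathcal S)$. So some member of $\mathcal S$ has a perfect resolution $P$ with $\operatorname{pd}_{\mathfrak p}P\ge b$. Also $\sup(P\otimes M)\le0$, because $M\in\mathcal S^\intercal$. Lemma 2 therefore gives $\sup(Q\otimes M)\le0$.

Hence $\mathcal S^\intercal\subseteq\mathcal S'^\intercal$. Equality holds by symmetry, and the Fact gives $\mathcal S=\mathcal S'$.

### Step 2. The sequence $X(\mathcal S)$ is admissible

Let $\mathfrak p\in X_i(\mathcal S)$. Then $H_j(F\otimes\kappa(\mathfrak p))\ne0$ for some $j>i$, where $F$ is a possibly infinite resolution of a member of $\mathcal S$ by finite free modules. Let $I$ be generated by those minors of $\partial_j$ and $\partial_{j+1}$, of all sizes, that lie in $\mathfrak p$. For $\mathfrak q\in V(I)$, neither matrix has larger rank over $\kappa(\mathfrak q)$ than over $\kappa(\mathfrak p)$, so $H_j(F\otimes\kappa(\mathfrak q))\ne0$. Thus $\mathfrak p\in V(I)\subseteq X_i(\mathcal S)$, which shows that $X_i(\mathcal S)$ is Thomason.

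Now let $(I,i)$ be any $X(\mathcal S)$-pair. Let $Q$ be $K(I)$, shifted so that $K^0$ lies in homological degree $i+1$. Then $\operatorname{pd}_{\mathfrak p}Q$ equals $i+1$ on $V(I)$ and $-\infty$ elsewhere. Since $V(I)\subseteq X_i(\mathcal S)$, Lemma 2 applies with $M=R$, taking for $P$ resolutions of members of $\mathcal S$. It gives $H^j(I;R)=0$ for $j\le i$. By Lemma 3, $\operatorname{Ext}^i_R(R/I,R)=0$.

### Step 3. For admissible $X$, the class $\mathcal S_X$ is resolving and $X(\mathcal S_X)=X$

Let $(I,i)$ be an $X$-pair. Admissibility and Lemma 3 give $H^j(I;R)=0$ for $j\le i$. So
$$0\to K^0\to K^1\to\dots\to K^{i+1}\to S_{I,i+1}\to0\tag{2}$$
is exact, and $S_{I,i+1}\in\mathcal P_n$.

At $\mathfrak p\in V(I)$ this resolution is minimal, so $\operatorname{pd}_{\mathfrak p}S_{I,i+1}=i+1$. At every other prime, $K_{\mathfrak p}$ is contractible, so $(S_{I,i+1})_{\mathfrak p}$ is projective. As $X$ is a descending sequence of Thomason sets, it follows that $X(\mathcal E_X)=X$. Membership in $\mathcal P_n$ and vanishing of Tor or Ext pass to extensions and summands. Hence $\mathcal S_X\subseteq\mathcal P_n$ and
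$$X(\mathcal S_X)=X,\qquad\mathcal S_X^\intercal=\mathcal E_X^\intercal,\qquad\mathcal S_X^\perp=\mathcal E_X^\perp.$$

The class $\mathcal S_X$ contains $R$ and is closed under summands. It is closed under extensions, as one sees by adding complementary summands to the two end terms. By (2), $S_{I,i+1}$ has the syzygy $S_{I,i}\in\mathcal E_X$. The horseshoe lemma and Schanuel's lemma therefore give, for each $C\in\mathcal S_X$, an exact sequence $0\to C'\to F\to C\to0$ with $F$ finite free and $C'\in\mathcal S_X$.

If $0\to A\to B\to C\to0$ is exact with $B,C\in\mathcal S_X$, the pullback along $F\to C$ yields an exact sequence $0\to C'\to A\oplus F\to B\to0$. So $A\in\mathcal S_X$, and $\mathcal S_X$ is resolving.

### Step 4. The cotilting and tilting classes

By Steps 1–3 and the Fact, $X\mapsto\mathcal E_X^\intercal$ and $X\mapsto\mathcal E_X^\perp$ are bijections onto the second and third collections of the Theorem. It remains to identify these classes.

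The resolution (2) gives $\operatorname{Tor}^R_j(S_{I,i+1},M)\cong H^{i+1-j}(I;M)$ for $j\ge1$. By Lemma 3, these modules all vanish if and only if $\operatorname{Ext}^j_R(R/I,M)=0$ for all $j\le i$. Thus $\mathcal E_X^\intercal=\mathcal C_X$.

Put $M^+=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. There are standard isomorphisms $\operatorname{Ext}^j_R(S,M)^+\cong\operatorname{Tor}^R_j(S,M^+)$ for $S\in\mathcal P_n$, and $\operatorname{Ext}^j_R(R/I,M^+)\cong\operatorname{Tor}^R_j(R/I,M)^+$. They give
$$M\in\mathcal E_X^\perp\iff M^+\in\mathcal E_X^\intercal=\mathcal C_X\iff M\in\mathcal T_X.$$

### Step 5. Translation into Gabriel topologies

This step is a standard dictionary. A filter $\mathcal G$ of ideals is a *Gabriel topology* if $J\in\mathcal G$ whenever some $I\in\mathcal G$ satisfies $(J:x)\in\mathcal G$ for all $x\in I$. A filter has *finite type* if every member contains a finitely generated member. A filter of finite type is a Gabriel topology exactly when it is closed under products. Indeed, $(II':x)\supseteq I'$ for $x\in I$, and $J\supseteq I\prod_j(J:x_j)$ for $I=(x_1,\dots,x_r)$.

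So a Thomason set $Y$ defines a Gabriel topology of finite type
$$\mathcal G_Y=\{J\mid J\supseteq I\text{ for some finitely generated $I$ with }V(I)\subseteq Y\},$$
and $\mathcal G_Y\cap\operatorname{Spec}R=Y$.

Conversely, let $\mathcal G$ be a Gabriel topology of finite type. Then $Y=\mathcal G\cap\operatorname{Spec}R$ is Thomason. By finite type and Zorn's lemma, any ideal outside $\mathcal G$ lies in an ideal maximal among those outside $\mathcal G$. Such an ideal is prime, by closure under products. So $I\in\mathcal G$ if and only if $V(I)\subseteq Y$, and hence $\mathcal G=\mathcal G_Y$.

Finally, by Lemma 3, $X$ is admissible if and only if $\operatorname{Ext}^j_R(R/J,R)=0$ for all $J\in\mathcal G_{X_i}$ and $j\le i<n$. The Theorem is proved. ∎

## 5. The other forms of the classification

### Koszul, Čech and local (co)homology

Let $I=(x_1,\dots,x_r)$ and $K=K(I)$. Put $K^*=\operatorname{Hom}_R(K,R)$ and $\check C=\bigotimes_j(R\to R_{x_j})$, with each factor in cohomological degrees $0,1$. Let $\Gamma_I$ and $\Lambda_I$ be the $I$-torsion and $I$-adic completion functors. Write $\inf Z=\inf\{j\mid H_jZ\ne0\}$.

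**Proposition 4.** *For any module $M$, the least degree of nonvanishing is the same for the four theories within each list:*

(a) $H^*(I;M)$, $\ \operatorname{Ext}^*_R(R/I,M)$, $\ \mathbb R^*\Gamma_I(M)$, $\ H^*(\check C\otimes M)$;

(b) $H_*(K^*\otimes M)$, $\ \operatorname{Tor}^R_*(R/I,M)$, $\ \mathbb L_*\Lambda_I(M)$, $\ H_*\mathbb R\mathrm{Hom}_R(\check C,M)$.

Consequently any theory in (a) describes $\mathcal C_X$, and any theory in (b) describes $\mathcal T_X$. This gives [HS, Theorem 7.7].

*Proof.* Each $R_{x_j}\otimes\check C$ is contractible. Also $K\otimes\check C\to K$ is a quasi-isomorphism, since the terms of $\ker(\check C\to R)$ are finite sums of modules $R_y$ with $y\in I$.

(a) Ext is covered by Lemma 3, whose proof works equally for $G=\Gamma_I$. For Čech cohomology, apply (1) to $Z=\check C\otimes M$.

(b) For Tor, apply Lemma 3 to $M^+$. For the last two theories we use the standard derived Nakayama argument. Call a complex $Z$ *complete* if $\mathbb R\mathrm{Hom}_R(R_x,Z)=0$ for each $x\in\{x_1,\dots,x_r\}$. Using the free resolution $R[t]\xrightarrow{1-xt}R[t]$ of $R_x$, this says that
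$$\theta_x\colon Z^{\mathbb N}\to Z^{\mathbb N},\qquad(z_m)\mapsto(z_m-xz_{m+1})$$
is a quasi-isomorphism.

Let $H$ be a homology module of a complete complex $Z$. If $H=xH$, every $h_0\in H$ extends to a sequence with $h_m=xh_{m+1}$, and injectivity of $\theta_x$ on $H^{\mathbb N}$ forces $h_0=0$. So $H\neq0$ implies $H/xH\ne0$. The long exact sequence now shows that the cone of $x\colon Z\to Z$ has the same infimum as $Z$. This cone is again complete, and iterating gives
$$\inf(K^*\otimes Z)=\inf Z.\tag{3}$$

The complex $Z=\mathbb R\mathrm{Hom}_R(\check C,M)$ is complete by adjunction, and $K^*\otimes Z\simeq\mathbb R\mathrm{Hom}_R(K\otimes\check C,M)\simeq K^*\otimes M$. So (3) settles Čech homology.

Next let $Z=\Lambda_I(L)$, where $L$ is a free resolution of $M$. It is complete, since $\theta_x$ is the inverse limit of the corresponding maps for $L/I^mL$, which are unipotent and hence invertible. Moreover, $K^*\otimes Z\cong\Lambda_I(K^*\otimes L)$.

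Put $w=\inf(K^*\otimes M)$. If $w=\infty$, then $K^*\otimes L$ is contractible, and $Z$ is exact by (3). Otherwise $K^*\otimes L$ is homotopy equivalent to a complex $L'$ vanishing below degree $w$. Then $\Lambda_I(L')$ also vanishes below degree $w$, and its $H_w$ surjects onto $H_w(L'/IL')\cong H_w(K^*\otimes M)\ne0$. By (3), $\inf Z=w$. ∎

### Cosyzygies and vaguely associated primes

Let $E$ be the minimal injective resolution of $M$, with cosyzygies $\Omega^{-j}M\subseteq E^j$. If $\operatorname{Hom}_R(R/I,\Omega^{-j}M)=0$, then $\operatorname{Hom}_R(R/I,E^j)=0$ by essentiality, and so $\operatorname{Ext}_R^{j+1}(R/I,M)=\operatorname{Hom}_R(R/I,\Omega^{-j-1}M)$. By induction, for any descending sequence $X$ of Thomason sets, the Ext conditions defining $\mathcal C_X$ are equivalent to
$$\Omega^{-i}M\in\mathcal F_i\quad(0\le i<n),$$
where $\mathcal F_i$ is the torsion-free class of $\mathcal G_{X_i}$. Explicitly, $N\in\mathcal F_i$ means that $\operatorname{Hom}_R(R/I,N)=0$ for all finitely generated $I$ with $V(I)\subseteq X_i$. Admissibility is the same condition for $M=R$. Under Gabriel's correspondence between topologies and hereditary torsion pairs, this is [HS, Theorem 5.3].

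Let $\langle N\rangle$ be the closure of $\{N\}$ under submodules and direct limits, and put $\operatorname{VAss}N=\{\mathfrak p\mid R/\mathfrak p\in\langle N\rangle\}$. As in [H1],
$$N\in\mathcal F_i\iff\operatorname{VAss}N\cap X_i=\emptyset.$$
Indeed, $\mathcal F_i$ is closed under submodules and direct limits and contains no $R/\mathfrak p$ with $\mathfrak p\in X_i$. Conversely, suppose $\operatorname{Hom}_R(R/I,N)\neq0$ for an $X$-pair $(I,i)$. Zorn's lemma gives an ideal $J$ maximal among the proper ideals containing $I$ with $R/J\in\langle N\rangle$. It is prime, since $R/(J:y)$ embeds in $R/J$ for every $y$. So $J\in\operatorname{VAss}N\cap X_i$.

Finally, let $X$ be admissible. By dimension shifting, the class $\mathcal C_{(i)}$ of [HS] attached to $\mathcal C=\mathcal C_X$ is
$$\{M\mid\Omega^iM\in\mathcal C_X\}=\{M\mid\operatorname{Tor}^R_{>i}(\mathcal E_X,M)=0\}.$$
If $\mathfrak p\notin X_i$, this class contains $\kappa(\mathfrak p)$, by Step 3. If $\mathfrak p\in X_i$, choose an $X$-pair $(I,i)$ with $I\subseteq\mathfrak p$. Every $M\in\mathcal C_{(i)}$ then satisfies $\operatorname{Hom}_R(R/I,M)\cong\operatorname{Tor}^R_{i+1}(S_{I,i+1},M)=0$, so $\mathfrak p\notin\operatorname{Ass}M$. Hence $X_i=\operatorname{Spec}R\setminus\operatorname{Ass}\mathcal C_{(i)}$. Together with the two preceding paragraphs, this proves [HS, Theorem 6.1].
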